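# THH of cyclotomic integers and the image of J, at every prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devalapurkar and Raksit proved that, for odd $p$, the cyclotomic $\mathbb E_\infty$-ring $\mathrm{THH}(\mathbb Z)^\wedge_p$ is the shift of the connective image of J spectrum. We determine all $p$-adic number rings that have a description of this kind. For a finite extension $F/\mathbb Q_p$ and $m\ge1$, the ring $\mathrm{THH}(\mathcal O_F)^\wedge_p$ is the $m$-fold shift of a trivial cyclotomic ring if and only if $F\subseteq\mathbb Q_p(\zeta_{p^m})$ and $p^m\neq2$. In that case an image of J spectrum attached to $F$ works. In particular, $\mathrm{THH}(\mathbb Z)^\wedge_2$ is the double shift of the classical image of J spectrum, and it is not the single shift of any trivial cyclotomic ring.

## 1. Introduction

Fix a prime $p$ and write $T(R)=\mathrm{THH}(R)^\wedge_p$. The spectra $KU$, $ku$ and $ko$ are $p$-completed. For a spectrum $X$ with circle action, put
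$$X^t=X^{tC_p},\qquad \mathrm{sh}(X)=\tau_{\ge0}X^t,$$
with the residual circle action. If $X$ is a connective cyclotomic spectrum, its Frobenius lifts to $\phi:X\to\mathrm{sh}(X)$. Then $\mathrm{sh}(X)$ is cyclotomic, with $\phi_{\mathrm{sh}X}=\mathrm{sh}(\phi)$. The functor $\mathrm{sh}$ is lax symmetric monoidal. We write $A^{\rm triv}$ for a spectrum $A$ with its trivial cyclotomic structure. The functor $(-)^{\rm triv}$ is left adjoint to $\mathrm{TC}$. See [NS, §IV.4] and [DR, §1.1].

### Previous results

- Nikolaus and Scholze proved that $T(\mathbb F_p)\simeq\mathrm{sh}(\mathbb Z_p^{\rm triv})$ [NS].
- For odd $p$ and $j_p=\tau_{\ge0}L_{K(1)}\mathbb S$, Devalapurkar and Raksit proved that $T(\mathbb Z)\simeq\mathrm{sh}(j_p^{\rm triv})$ and $\mathrm{TP}(\mathbb Z)^\wedge_p\simeq j_p^{tS^1}$ [DR, Theorem 0.1.4].
- For odd $p$, Devalapurkar deduced the relative statement $\mathrm{THH}(\mathbb Z_p[\zeta_p]/\mathbb S[[q-1]])^\wedge_p\simeq\mathrm{sh}(ku)$ [Dev, Theorem 6.4.1].

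At $p=2$, Devalapurkar and Raksit suggest that their theorem has no exact analogue. They also report an unpublished partial analogue for stacks, due to Lurie [DR, Remarks 0.2.8 and 0.6.1].

### New results

Let $F_\infty=\mathbb Q_p(\mu_{p^\infty})$. Let $\Gamma\subset\mathbb Z_p^\times$ be the dense subgroup generated by the roots of unity and by $1+p$, or by $5$ if $p=2$. We regard $\Gamma$ as discrete. It acts on $F_\infty$, and on $KU$ by Adams operations.

For a finite extension $F/\mathbb Q_p$ inside $F_\infty$, let $\Gamma_F\subset\Gamma$ be the subgroup fixing $F$. Define $\mathbb E_\infty$-rings
$$J_F=KU^{h\Gamma_F},\qquad j_F=\tau_{\ge0}J_F\times_{\pi_0J_F}\mathbb Z_p .$$
The pullback matters only when $p=2$ and $-1\in\Gamma_F$, where it removes a $\mathbb Z/2$ from $\pi_0$. Let $n(F)$ be the least $n\ge1$ such that $F\subseteq\mathbb Q_p(\zeta_{p^n})$ and $p^n>2$.

**Theorem A.** *Let $p$ be any prime, let $F\subset F_\infty$ be finite over $\mathbb Q_p$, and put $n=n(F)$. There is a canonical $\mathrm{Gal}(F/\mathbb Q_p)$-equivariant equivalence of cyclotomic $\mathbb E_\infty$-rings*
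$$T(\mathcal O_F)\simeq \mathrm{sh}^n(j_F^{\rm triv}).$$
*The resulting map $\mathrm{sh}^{n-1}(j_F^{\rm triv})\to T(\mathcal O_F)$ becomes an equivalence after applying $(-)^{tC_p}$. Hence*
$$\mathrm{TP}(\mathcal O_F)^\wedge_p\simeq\big(\mathrm{sh}^{n-1}(j_F^{\rm triv})\big)^{tS^1}.$$

The theorem of Devalapurkar and Raksit is the case $F=\mathbb Q_p$ with $p$ odd. The other cases with $n=1$ are close to [DR] and [Dev], and I claim no novelty for them. The new cases are all the fields at $p=2$, including $\mathbb Q_2$, and all the wildly ramified fields at odd $p$.

Both the class of fields and the number of shifts are optimal.

**Theorem B.** *Let $F/\mathbb Q_p$ be any finite extension and let $m\ge1$. The following are equivalent.*

1. *$F$ embeds in $\mathbb Q_p(\zeta_{p^m})$ and $p^m\ne2$.*
2. *$T(\mathcal O_F)\simeq\mathrm{sh}^m(A^{\rm triv})$ as cyclotomic $\mathbb E_\infty$-rings, for some connective $\mathbb E_\infty$-ring $A$.*
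3. *The same holds with $\mathbb E_1$ in place of $\mathbb E_\infty$.*

For $\mathbb Z_2$ we also compute exactly how far the formula $\mathrm{TP}(\mathbb Z)\simeq j^{tS^1}$ is from being true.

**Theorem C.** *Let $p=2$ and $j=j_{\mathbb Q_2}$. Let $j^{\rm cl}=\mathrm{fib}(\psi^5-1:ko\to\tau_{\ge4}ko)$ be the classical connective image of J spectrum, with the $\mathbb E_\infty$-structure described in §7.*

1. *There is an equivalence of cyclotomic $\mathbb E_\infty$-rings $T(\mathbb Z)\simeq\mathrm{sh}^2((j^{\rm cl})^{\rm triv})$.*
2. *The map $j^{tC_2}\to T(\mathbb Z)^{tC_2}$ has an $S^1$-equivariant $\mathbb E_\infty$-section. Thus $\mathrm{TP}(\mathbb Z)^\wedge_2$ is an $\mathbb E_\infty$-retract of $j^{tS^1}$. As spectra,*
$$j^{tS^1}\simeq \mathrm{TP}(\mathbb Z)^\wedge_2\oplus\prod_{k\in\mathbb Z}\Sigma^{4k+1}\mathbb F_2 .$$
3. *The ring $ko^{tC_2}$ admits an $\mathbb E_\infty$-$\mathbb Z$-algebra structure.*

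If we keep the circle action trivial but allow a twisted Frobenius, we reach every abelian extension, by the local Kronecker–Weber theorem.

**Corollary D.** *Let $F\subseteq E(\zeta_{p^m})$, where $E/\mathbb Q_p$ is finite unramified and $p^m>2$. Then $T(\mathcal O_F)\simeq\mathrm{sh}^m(Y)$ for a connective cyclotomic $\mathbb E_\infty$-ring $Y$ with trivial circle action.*

As in [DR], the comparison map comes from the Lichtenbaum–Quillen property and the Segal conjecture. We prove that it is an equivalence by a different method. We show that it is injective on homotopy groups by mapping to the cyclotomic tower, and we then count orders. The count reproduces the discriminant of $F$. The use of the tower is in the spirit of the $q$-de Rham calculations of [BL, §3.8].

This paper does not settle the $p=2$ case of Devalapurkar's relative statement, which was conjectured by Lurie and Nikolaus (see [Wag, §1.1]).

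## 2. Quoted results

A spectrum is *even* if its odd homotopy groups vanish. It is *$d$-truncated* if its homotopy groups vanish above degree $d$. Put $O_m=\mathbb Z_p[\zeta_{p^m}]$ and $O_\infty=\bigcup_m O_m$, and let $\widehat O_\infty$ be the $p$-completion. Write $\mathrm K(R)$ for $p$-completed algebraic K-theory and $L(R)=L_{K(1)}\mathrm K(R)$.

**(Q1)** [NS, §§I.2, II.4, IV.4]. Let $X$ be bounded below and $p$-complete, with a circle action. Then $X^t$ is $p$-complete, and
$$X^{tS^1}\simeq(X^t)^{hS^1},\qquad X^t\simeq\lim_i(\tau_{\le i}X)^t,\qquad (X_{hC_p})^t=0.$$
Moreover $\mathbb Z_p^t\to\mathrm{sh}(\mathbb Z_p)^t$ is an equivalence.

**(Q2)** [LM]; see also [KN]. Let $F/\mathbb Q_p$ have degree $e$ and discriminant $(p^\delta)$. Then $\pi_0T(\mathcal O_F)=\mathcal O_F$. For $k\ge1$, the group $\pi_{2k}T(\mathcal O_F)$ vanishes and $\pi_{2k-1}T(\mathcal O_F)$ has order $p^{\delta+e\,v_p(k)}$.

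**(Q3)** Bökstedt; [BMS, §6]. For $R=\mathbb F_p$ or $\widehat O_\infty$, the ring $\pi_*T(R)$ is polynomial over $R$ on a class of degree 2. The spectrum $T(R)^t$ is even, the Frobenius sends the generator to a unit, and $\phi:T(R)\to\mathrm{sh}\,T(R)$ is an equivalence. There is a class $\mu\in\pi_{2p}(T(\mathbb Z)/p)$ that maps to the $p$-th power of the generator for $\mathbb F_p$.

**(Q4)** Lichtenbaum–Quillen, a consequence of the norm residue theorem; see [RØ]. If a field $E$ of characteristic zero has $\mathrm{cd}_pE\le d$, where $d\in\{1,2\}$, then the cofiber of $\mathrm K(E)\to L(E)$ is $(d-2)$-truncated.

**(Q5)** [BCM, §3]. Snaith's theorem gives a $\mathbb Z_p^\times$-equivariant $\mathbb E_\infty$-map $KU\to L(\mathbb Z[\zeta_{p^\infty}])$. For every commutative ring $R$, it induces an equivalence
$$L_{K(1)}(L(R)\otimes KU)\simeq L(R\otimes\mathbb Z[\zeta_{p^\infty}]).$$

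**(Q6)** Suslin, Nizioł, Hesselholt; see [Hes]. For $C=\mathbb C_p$, there is an equivalence of $\mathbb E_\infty$-rings $\tau_{\ge0}\mathrm{TC}(\mathcal O_C)^\wedge_p\simeq ku$.

**(Q7)** [DM]. For $p=2$, the group $\pi_i\,ko^t$ is $\mathbb Z_2$ if $4\mid i$, and is zero otherwise.

We also need the Segal conjecture in a sharp range. We include the standard filtration argument; compare [Mat, §5] and [HW, §4].

**Lemma 2.1.** *For $F\subset F_\infty$ finite over $\mathbb Q_p$, the map $\phi:T(\mathcal O_F)\to\mathrm{sh}\,T(\mathcal O_F)$ is an equivalence.*

*Proof.* Filter $\mathcal O_F$ by the powers of its maximal ideal $\mathfrak m$. This makes $T(\mathcal O_F)$ a filtered cyclotomic spectrum [AMMN, §3 and Appendix A]. Its Frobenius maps $\mathrm{Fil}^i$ to $(\mathrm{Fil}^{pi})^t$, and its associated graded is $\mathrm{THH}(\mathbb F_p[z])$.

The filtration is complete. To see this, consider the $i$-th stage of the filtration on a fixed tensor power of $\mathcal O_F$. It is the colimit of the spectra $\mathfrak m^{i_1}\otimes\dots\otimes\mathfrak m^{i_r}$ over $\sum i_s\ge i$. This tower is interleaved with the tower of colimits over $\max i_s\ge i$. The latter are finite colimits, of a fixed shape, of terms with a factor $\mathfrak m^i$. Since $\{\mathfrak m^i/p\}_i$ is pro-zero, the mod $p$ homotopy groups of these towers are pro-zero. This property passes to the geometric realization, because each homotopy group depends on a finite skeleton.

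The graded piece of weight $i>0$ is $T(\mathbb F_p)\otimes(S^1/C_i)_+$. Its Tate construction vanishes if $p\nmid i$. The map
$$\mathrm{gr}^i\to(\mathrm{Fil}^{pi}/\mathrm{Fil}^{pi+p})^t\simeq(\mathrm{gr}^{pi})^t$$
is the Frobenius of $T(\mathbb F_p)$, tensored for $i>0$ with the identification $(S^1/C_i)_+\cong(S^1/C_{pi})_+$. The Frobenius of $T(\mathbb F_p)$ has $(-3)$-truncated fiber by (Q3). So each of these maps has $(-2)$-truncated fiber.

The functor $(-)^t$ commutes with limits of uniformly bounded below towers. Hence the fiber of $T(\mathcal O_F)\to T(\mathcal O_F)^t$ is $(-2)$-truncated. ∎

## 3. Iterated Tate constructions

### 3.1. Topological K-theory

For a connective $p$-complete $X$ with circle action, put $P(X)=\pi_0X^{hS^1}$. Consider
$$X^{hS^1}\to X^{tS^1}\simeq(X^t)^{hS^1}\leftarrow\mathrm{sh}(X)^{hS^1}.$$
The first map has 1-connective fiber, and the last has $(-2)$-truncated fiber. So there are natural multiplicative isomorphisms
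$$P(X)\cong\pi_0X^{tS^1}\cong P(\mathrm{sh}X).\tag{3.1}$$

Suppose that $R$ is an even connective $\mathbb E_\infty$-ring with circle action. Then complex representations of the circle have Thom classes in $R$, and $\pi_*R^{tS^1}=P(R)[s^{\pm1}]$ with $|s|=-2$. For an equivariant $R$-module $M$, the Gysin sequence gives
$$M^t\simeq M^{tS^1}/\epsilon,\tag{3.2}$$
where $\epsilon$ is the Euler class of the $p$-th power of the standard character.

Put $k_m=\mathrm{sh}^m(ku^{\rm triv})$. For $p=2$, put $r_m=\mathrm{sh}^m(ko^{\rm triv})$, and let $O_m^+\subset O_m$ be the subring fixed by complex conjugation.

**Lemma 3.1.**

1. *For $m\ge1$ we have $\pi_*k_{m-1}^t=O_m[u^{\pm1}]$ with $|u|=2$, compatibly as $m$ varies. The operation $\psi^g$ acts on $O_m$ by the Galois action, and it multiplies $\beta=(\zeta_p-1)u$ by $g$.*
2. *Let $p=2$. As subrings of the rings in (1), $\pi_*ko^t=\mathbb Z_2[u^{\pm2}]$, and $\pi_*r_{m-1}^t=O_m^+[(\zeta_4u)^{\pm1}]$ for $m\ge2$.*

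*Proof.* (1) We have $P(ku)=\mathbb Z_p[[q-1]]$, where $q=1+\beta s$ is the standard character. By iterating (3.1), identify $P(k_m)$ with $\mathbb Z_p[[z-1]]$, where $z$ corresponds to $q$.

The map $\phi:ku\to k_1$ induces pullback along the degree $p$ cover of the circle, so it sends $q$ to $z^p$ [DR, Proposition 3.3.1]. The map $k_m\to k_{m+1}$ is $\mathrm{sh}^m(\phi)$. By naturality of (3.1), it sends $z$ to $z^p$. Thus $ku\to k_{m-1}$ sends $q$ to $z^{p^{m-1}}$.

Over $ku$ we have $\epsilon=s\,\Phi_p(q)$, where $\Phi_p$ is the cyclotomic polynomial. So (3.2) gives
$$\pi_*k_{m-1}^t=\mathbb Z_p[[z-1]][s^{\pm1}]/\Phi_p(z^{p^{m-1}})=O_m[u^{\pm1}],\qquad u=s^{-1}.$$
The action is determined by $\psi^g(z)=z^g$ and $\psi^g(\beta)=g\beta$.

(2) The first claim follows from (Q7) and Wood's cofiber sequence $ko\to ku\to\Sigma^2ko$. In particular $r_1$ is even.

Suppose that $r_m$ is even, with $m\ge1$. By (3.1) and the Atiyah–Segal theorem, the map $P(r_m)\to P(k_m)$ is
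$$\mathbb Z_2[[z+z^{-1}-2]]\subset\mathbb Z_2[[z-1]].$$
This extension is free on $1,z$. Apply (3.2) over $r_m$. The class $\epsilon$ is nonzero in both domains, by (1). Hence $r_m^t$ is even, and $\pi_*k_m^t$ is free over $\pi_*r_m^t$ on $1,z$.

So in each even degree $\pi_*r_m^t$ is a direct summand of half the rank. It is fixed by $\psi^{-1}$, and therefore equals the invariants of $\psi^{-1}$. Since $\psi^{-1}u=-u$, these invariants are $O_{m+1}^+[(\zeta_4u)^{\pm1}]$. In particular $r_{m+1}$ is even, and the induction continues. ∎

### 3.2. Keeping track of indices

Let $Q$ be bounded below and $p$-complete, with a circle action. Say that $Q$ has **size $d$** if $Q^t$ has a finite $S^1$-equivariant filtration with $d$ graded pieces, each equivalent to $\mathbb Z_p^t$. In that case $Q^t$ is even, and $\pi_{2k}Q^t$ has order $p^d$ for all $k$.

Sizes add in extensions. A free $\mathbb Z_p$-module of rank $d$, placed in degree zero, has size $d$.

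**Lemma 3.2.**

1. *If $Q$ has size $d$, so does $\mathrm{sh}(Q)$.*
2. *Let $U\to A\to Q$ be a cofiber sequence of connective $p$-complete spectra with circle action. Suppose that $A^t$ is even, that $Q$ has size $d$, and that $\pi_{2*}A^{tS^1}\to\pi_{2*}Q^{tS^1}$ is onto. Then $U^t$ is even, and $\pi_{2k}U^t$ is a subgroup of index $p^d$ in $\pi_{2k}A^t$. The surjectivity hypothesis holds whenever $U$ is even.*

*Proof.* (1) The functor $\tau_{\ge0}$ preserves cofiber sequences of even spectra. So $\mathrm{sh}(Q)$ is an iterated extension of $d$ copies of $\mathrm{sh}(\mathbb Z_p)$, which has size 1 by (Q1).

(2) Since $Q^t$ is even, the map $Q^{tS^1}=(Q^t)^{hS^1}\to Q^t$ is onto on homotopy groups. Hence so is $A^t\to Q^t$, which gives the first claim. If $U$ is even, then so are $U^{hS^1}$ and $U_{hS^1}$. Then $U^{tS^1}$ is even, which gives the surjectivity. ∎

The next lemma explains the second shift at $p=2$. The first Tate construction produces torsion, and the second removes it.

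Write $\pi_*\mathbb F_2^t=\mathbb F_2[x^{\pm1}]$ with $|x|=-1$. It contains $\pi_*\mathbb Z_2^t=\mathbb F_2[x^{\pm2}]$. We have $\mathrm{Sq}^2x^i=\binom i2x^{i+2}$, which is nonzero exactly when $i\equiv2,3\pmod4$.

**Lemma 3.3.** *Let $p=2$, $V_0=\tau_{\ge2}ko$ and $V_1=\tau_{\ge1}V_0^t$.*

1. *$\mathrm{sh}(\Sigma\mathbb F_2)^t=0$.*
2. *We have $\pi_{4k}V_0^t=4\mathbb Z_2u^{2k}\subset\pi_{4k}ko^t$ and $\pi_{4k+3}V_0^t=0$. In degrees $4k+1$ and $4k+2$, the truncation $V_0\to\Sigma^2\mathbb F_2$ induces isomorphisms $\pi_*V_0^t\cong\pi_*(\Sigma^2\mathbb F_2)^t=\mathbb Z/2$.*
3. *The cofiber $Q_1$ of $V_1\to r_1$ has size 2. The spectrum $V_1^t$ is even, and $\pi_*V_1^t=4\,\pi_*r_1^t$.*

*Proof.* (1) The spectrum $\mathbb F_2^t$ is equivariantly 2-periodic. Together with the norm sequence, this gives
$$\mathrm{sh}(\Sigma\mathbb F_2)\simeq\tau_{\ge0}\Sigma^{-1}\mathbb F_2^t\simeq(\mathbb F_2)_{hC_2}.$$
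Now apply (Q1).

(2) Let $Q_0=\tau_{\le1}ko$. It sits in a cofiber sequence $\Sigma\mathbb F_2\to Q_0\to\mathbb Z_2$ with $k$-invariant $\mathrm{Sq}^2$. The long exact sequence shows that $\pi_iQ_0^t$ has order $4,1,2,2$ for $i\equiv0,1,2,3\pmod 4$. In degrees $4k+2$ and $4k+3$, the generators come from $x^{-4k-1}$ and $x^{-4k-2}$ in $\pi_*(\Sigma\mathbb F_2)^t$.

Let $\ell$ be the real sign representation. Since $w_1(\ell)=x$, the class $1-\ell\in\pi_0Q_0^t$ is the image of $x\in\pi_0(\Sigma\mathbb F_2)^t$. This image is nonzero. But $\ell=-1$ in $\pi_0ko^t\subset\pi_0ku^t$. So $2\ne0$, and $\pi_0Q_0^t=\mathbb Z/4$ is generated by $1$.

By $u^2$-periodicity, $\pi_{4k}ko^t\to\pi_{4k}Q_0^t$ is onto for all $k$. The long exact sequence of $V_0\to ko\to Q_0$ now gives the groups $\pi_*V_0^t$.

Finally, the composite $\Sigma\mathbb F_2\to Q_0\to\Sigma V_0\to\Sigma^3\mathbb F_2$ is again $\mathrm{Sq}^2$. It is nonzero on $x^{-4k-1}$ and $x^{-4k-2}$, which proves the last claim of (2).

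(3) The map $\pi_0ko^t\to\pi_0Q_0^t$ is onto, so $\mathrm{sh}V_0\to r_1\to\mathrm{sh}Q_0$ is a cofiber sequence. This gives a cofiber sequence
$$4\mathbb Z_2\to Q_1\to\mathrm{sh}Q_0 .$$
Likewise $\mathrm{sh}(\Sigma\mathbb F_2)\to\mathrm{sh}Q_0\to\mathrm{sh}\,\mathbb Z_2$ is a cofiber sequence. By (1), its second map is an equivalence on $(-)^t$. Thus $Q_1$ has size 2, and there is an exact sequence
$$0\to4\mathbb Z_2\to P(Q_1)\to P(\mathrm{sh}\,\mathbb Z_2)=\mathbb Z_2\to0 .$$

The map $P(r_1)\to P(\mathrm{sh}\,\mathbb Z_2)$ is $z\mapsto1$. So $1$ generates the quotient, and $y=z+z^{-1}-2$ lands in the subgroup $4\mathbb Z_2$. This subgroup injects into $\pi_0Q_1=\pi_0r_1=\mathbb Z_2$. The map $P(r_1)\to\pi_0r_1$ is $z\mapsto-1$, which sends $y$ to $-4$. So $y$ generates the subgroup.

Hence $P(r_1)\to P(Q_1)$ is onto. Since $Q_1$ is an $r_1$-module and $r_1^{tS^1}$ is 2-periodic, the surjectivity hypothesis of Lemma 3.2(2) holds in all even degrees. Each group $\pi_{2k}r_1^t$ has rank one, so its subgroup of index 4 is $4\pi_{2k}r_1^t$. ∎

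## 4. The comparison map

**Proposition 4.1.** *For $F\subset F_\infty$ finite over $\mathbb Q_p$, there is a canonical $\Gamma$-equivariant commutative square of cyclotomic $\mathbb E_\infty$-rings*
$$\begin{array}{ccc} j_F^{\rm triv}&\xrightarrow{\ \alpha\ }&T(\mathcal O_F)\\ \downarrow&&\downarrow\\ ku^{\rm triv}&\longrightarrow&T(O_\infty),\end{array}$$
*where the action on the top row factors through $\Gamma/\Gamma_F$.*

*Proof.* By adjunction and the cyclotomic trace, it suffices to construct such a square of $\mathbb E_\infty$-rings with $\mathrm K(\mathcal O_F)$ and $\mathrm K(O_\infty)$ on the right.

*The $K(1)$-local square.* Every $K(1)$-local spectrum $X$ satisfies $X\simeq L_{K(1)}(X\otimes KU)^{h\Gamma}$. The ring $F\otimes\mathbb Z[\zeta_{p^\infty}]$ is coinduced from the $\Gamma_F$-ring $F_\infty$. So (Q5) gives $L(F)\simeq L(F_\infty)^{h\Gamma_F}$. Taking $\Gamma_F$-fixed points of $KU\to L(F_\infty)$, we obtain $J_F\to L(F)$.

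*Lifting to $\mathrm K(F)$.* By (Q4) with $d=2$, we have $\mathrm K(F)=\tau_{\ge0}L(F)\times_{\pi_0L(F)}\mathbb Z_p$. This gives a map $j_F\to\mathrm K(F)$.

*Lifting to $\mathrm K(\mathcal O_F)$.* The cofiber of $\mathrm K(\mathcal O_F)\to\mathrm K(F)$ is $\Sigma\mathrm K(\mathbb F_p)=\Sigma\mathbb Z_p$. Therefore
$$D=\tau_{\le1}\big(\mathrm K(F)\otimes_{\mathrm K(\mathcal O_F)}\mathbb Z_p\big)$$
is the trivial square-zero extension $\mathbb Z_p\oplus\Sigma\mathbb Z_p$. Comparing cofibers shows that $\mathrm K(\mathcal O_F)=\mathrm K(F)\times_D\mathbb Z_p$.

The cofiber of $\mathbb S_p\to j_F$ is 1-connective with finite $\pi_1$. So the same holds for the cotangent complex $\mathbb L=\mathbb L_{j_F/\mathbb S_p}$ [HA, §7.4.3]. The space of $\mathbb E_\infty$-maps $j_F\to D$ is then
$$\mathrm{Map}_{j_F}(\mathbb L,\Sigma\mathbb Z_p)\simeq\mathrm{Hom}(\pi_1\mathbb L,\mathbb Z_p)=0.$$
The space of maps $j_F\to\mathbb Z_p$ is also contractible. So the space of lifts $j_F\to\mathrm K(\mathcal O_F)$ is contractible. In particular the lift is equivariant.

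*The bottom row.* The fiber of $\mathrm K(O_\infty)\to\mathrm K(F_\infty)$ is the $p$-completed colimit of copies of $\mathrm K(\mathbb F_p)$ along multiplication by $p$. It therefore vanishes. Since $\mathrm{cd}_pF_\infty\le1$, (Q4) gives $\mathrm K(O_\infty)=\tau_{\ge0}L(F_\infty)$. As $ku$ and $j_F$ are connective, the bottom map and the commutativity of the square follow from the $K(1)$-local square. ∎

## 5. Proof of Theorem A

Fix $F$. Put $n=n(F)$, $e=[F:\mathbb Q_p]$, $T=T(\mathcal O_F)$ and $X_m=\mathrm{sh}^m(j_F^{\rm triv})$. By Lemma 2.1, the map $\alpha$ induces maps of cyclotomic $\mathbb E_\infty$-rings
$$\alpha_m:X_m\to\mathrm{sh}^mT\simeq T.$$
We must show that $\alpha_n$ and $\alpha_{n-1}^t$ are equivalences.

Write $\Gamma_F=\Delta\times g^{\mathbb Z}$ with $\Delta$ finite. Put $\psi=\psi^g$, $A_0=\tau_{\ge0}KU^{h\Delta}$ and $A_m=\mathrm{sh}^mA_0$. With $\zeta=\zeta_{p^n}$, we can choose $g$ so that exactly one of the following cases holds.

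| Case | $F$ | $\Delta$ | $g$ | $A_m$ |
|---|---|---|---|---|
| I (any $p$) | $\mathbb Q_p(\zeta)^\Delta$ | order $d$ prime to $p$ | $v_p(g-1)=n$ | $k_m^{h\Delta}$ |
| II ($p=2$, $n\ge2$) | $\mathbb Q_2(\zeta+\zeta^{-1})$ | $\{\pm1\}$ | $v_2(g-1)=n$ | $r_m$ |
| III ($p=2$, $n\ge3$) | $\mathbb Q_2(\zeta-\zeta^{-1})$ | trivial | $v_2(g+1)=n-1$ | $k_m$ |

### Step 1. Presenting $X_m$ as a fiber

We construct commutative squares of connective spectra with circle action
$$\begin{array}{ccc}U_m&\xrightarrow{\ \theta\ }&V_m\\ \downarrow&&\downarrow\\ A_m&\xrightarrow{\psi-1}&A_m\end{array}$$
whose map on horizontal fibers is the natural map $X_m\to A_m^{h\psi}$.

Take $U_0=A_0$ and $V_0=\mathrm{cofib}(j_F\to A_0)$. The map $j_F\to A_0$ is bijective on $\pi_0$ and onto on $\pi_1$, so $V_0$ is 2-connective. The fiber of $V_0\to A_0$ is $\mathrm{cofib}(j_F\to A_0^{h\psi})$, which is 0-truncated. Hence $V_0=\tau_{\ge2}A_0$.

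Given the square for $m$, put
$$V_{m+1}=\tau_{\ge1}V_m^t,\qquad U_{m+1}=\mathrm{sh}(U_m)\times_{\pi_0U_m^t}\ker(\pi_0\theta^t).$$
The map $\theta^t$ lifts uniquely to $U_{m+1}\to V_{m+1}$. The long exact sequence shows that the fiber of this lift is $\tau_{\ge0}X_m^t=X_{m+1}$. The maps to $A_m^t$ lift uniquely to $A_{m+1}$. This gives the square for $m+1$. By construction, $V_m\to A_m$ is a map of $A_m$-modules.

### Step 2. Indices

**Claim.** *For $0\le m\le n-1$, with $m\ge1$ in Case II, the cofibers $A_m/U_m$ and $A_m/V_m$ have sizes, say $a_m$ and $b_m$. The spectra $U_m^t$ and $V_m^t$ are even. In each even degree, their homotopy groups are subgroups of $\pi_*A_m^t$ of index $p^{a_m}$ and $p^{b_m}$.*

In Cases I and III, we have $A_0/V_0=\mathbb Z_p$. So the claim holds for $m=0$ with $(a_0,b_0)=(0,1)$, by Lemma 3.2(2).

In Case II, the group $\pi_0V_0^t$ injects into $\pi_0ko^t$, on which $\psi$ acts trivially. So $U_1=A_1$. By Lemma 3.3(3), the claim holds for $m=1$ with $(a_1,b_1)=(0,2)$.

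Assume the claim for $m$. Then $U_{m+1}$ and $V_{m+1}$ are even, and there are cofiber sequences
$$\pi_0V_m^t\to A_{m+1}/V_{m+1}\to\mathrm{sh}(A_m/V_m),$$
$$\mathrm{im}(\pi_0\theta^t)\to A_{m+1}/U_{m+1}\to\mathrm{sh}(A_m/U_m).$$
The left terms are finite free $\mathbb Z_p$-modules in degree zero. Lemma 3.2 gives the claim for $m+1$, with
$$b_{m+1}=b_m+\operatorname{rank}\pi_0A_{m+1},\qquad a_{m+1}=a_m+\operatorname{rank}\,(\psi-1)\pi_0A_{m+1}.$$
This proves the claim.

Lemma 3.1 supplies these ranks. For $1\le m\le n$:

- In Case I, $\pi_0A_m$ has rank $(p-1)p^{m-1}/d$, and $\psi$ acts trivially.
- In Case II, it has rank $2^{m-2}$ for $m\ge2$, and $\psi$ acts trivially.
- In Case III, it has rank $2^{m-1}$. The operator $\psi-1$ has rank $0$ for $m=1$ and rank $2^{m-2}$ for $m\ge2$.

Summing, and writing $a=a_{n-1}$ and $b=b_{n-1}$, we get:

| Case | $a$ | $b$ |
|---|---|---|
| I | $0$ | $1+(p^{n-1}-1)/d$ |
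| II | $0$ | $2^{n-2}+1$ |
| III | $2^{n-2}-1$ | $2^{n-1}$ |

In all three cases, the discriminant exponent of $F$ is
$$\delta=ne+a-b.\tag{5.1}$$
Indeed, the exponent for $\mathbb Q_p(\zeta)$ is $\delta'=n(p-1)p^{n-1}-p^{n-1}$. In Case I, the extension $\mathbb Q_p(\zeta)/F$ is totally and tamely ramified of degree $d$, so $\delta'=d\delta+d-1$. This gives (5.1). In Cases II and III, the relative different is generated by $\zeta\mp\zeta^{-1}$, which has valuation 2 in $\mathbb Q_2(\zeta)$. So $\delta'=2\delta+2$, that is, $\delta=(n-1)e-1$ with $e=2^{n-2}$. In both cases $b-a=e+1$, as required.

### Step 3. The homotopy groups of $X_n$

Fix $k\in\mathbb Z$ and put
$$\Lambda=\pi_{2k}A_{n-1}^t,\qquad U=\pi_{2k}U_{n-1}^t,\qquad V=\pi_{2k}V_{n-1}^t .$$
We claim that
$$U=\{w\in\Lambda:(\psi-1)w\in V\}.\tag{5.2}$$
The inclusion $\subseteq$ comes from the square in Step 1. In Cases I and II we have $U=\Lambda$, so equality holds.

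In Case III, $V$ is an $O_n$-submodule of $\Lambda=O_nu^k$ of index $2^{2^{n-1}}$. Hence $V=2\Lambda$. The vector space $\Lambda/2\Lambda$ has the basis $\zeta^cu^k$ for $c\in\mathbb Z/2^{n-1}$, and $\psi$ permutes this basis by $c\mapsto-c$. So $\psi-1$ has rank $2^{n-2}-1=a$ on $\Lambda/2\Lambda$. Both sides of (5.2) thus have index $2^a$ in $\Lambda$, and they are equal.

Taking $k=0$ in (5.2) gives
$$\pi_0X_n=(\pi_0A_n)^\psi=\mathcal O_F .$$

Now let $k\ge1$. In Cases I and II, $\psi$ acts on the rank $e$ lattice $\Lambda$ by the scalar $g^k$. In Case III, its eigenvalues are $g^k$ and $-g^k$, each with multiplicity $e$. So $\det(\psi-1)$ is $(g^k-1)^e$ or $\pm(g^{2k}-1)^e$, respectively. In every case
$$v_p\det(\psi-1)=e\,(n+v_p(k)).$$
It follows that $\pi_{2k}X_n=0$ and $\pi_{2k-1}X_n=V/(\psi-1)U$. By (5.1),
$$\log_p|\pi_{2k-1}X_n|=e\,(n+v_p(k))+a-b=\delta+e\,v_p(k).\tag{5.3}$$
By (5.2), the map
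$$\pi_{2k-1}X_n\to\pi_{2k-1}A_n^{h\psi}=\Lambda/(\psi-1)\Lambda\tag{5.4}$$
is injective.

### Step 4. The map $\alpha_n$ is an equivalence

Apply $\mathrm{sh}^n$ to the square of Proposition 4.1 and use (Q3). We obtain an equivariant ring map $k_n\to T(O_\infty)$. On $\pi_0$ it embeds $O_n$ in $\widehat O_\infty$. It sends $u$ to a polynomial generator, because $u$ is a unit in $\pi_*k_{n-1}^t$. So on homotopy groups it is the inclusion
$$O_n[u]\subset\widehat O_\infty[u].$$

The normalized trace $\widehat O_\infty\to O_n$ fixes $\mu_{p^n}$ and kills all other $p$-power roots of unity. It is $O_n$-linear and Galois equivariant. So $O_nu^k$ is a $\psi$-equivariant direct summand of $\widehat O_\infty u^k$.

In turn, $\Lambda$ is a $\psi$-equivariant direct summand of $O_nu^k$. In Case III the two are equal. In Cases I and II, $\Lambda$ is a saturated sublattice and $\psi$ acts on $O_nu^k$ by a scalar.

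Together with (5.4), this shows that the composite
$$\pi_{2k-1}X_n\xrightarrow{\ \alpha_n\ }\pi_{2k-1}T\to\pi_{2k-1}T(O_\infty)^{h\psi}$$
is injective for $k\ge1$. So $\alpha_n$ is injective on $\pi_{2k-1}$. By (5.3) and (Q2), its source and target have the same finite order, so it is bijective.

In positive even degrees both sides vanish. On $\pi_0$, both sides map isomorphically onto $\mathcal O_F\subset\widehat O_\infty$. Hence $\alpha_n$ is an equivalence. It is Galois equivariant by construction.

### Step 5. The map $\alpha_{n-1}^t$ is an equivalence

Put $X=X_{n-1}$. Its homotopy groups are finitely generated over $\mathbb Z_p$, by Steps 1 and 2 and Lemma 3.3.

The ring $\pi_0X$ is local with residue field $\mathbb F_p$. This follows by induction on the number of shifts. Indeed, for a connective ring $R$ with circle action, an element of $\pi_0R^t$ whose image in $\pi_0(\pi_0R)^t=\pi_0R/p$ is a unit acts invertibly on each $(\pi_iR)^t$. By (Q1) it is then a unit.

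By Step 4, $X^t$ is an algebra over $\tau_{\ge0}X^t\simeq T$, and hence over $T(\mathbb Z)$. So the class $\mu$ of (Q3) acts naturally on $M^t/p$ for every equivariant $X$-module $M$.

It acts invertibly when $M=\mathbb F_p$. This is because $X^t\to\mathbb F_p^t$ factors through $T(\mathbb F_p)^t$, and the Frobenius takes $\mu$ to a unit in $T(\mathbb F_p)^t/p$. By dévissage, $\mu$ acts invertibly when $M$ is a $\pi_0X$-module of finite length. By reducing modulo $p$, the same holds when $M$ is a finitely generated $\pi_0X$-module. By (Q1), it holds for every bounded below $M$ with finitely generated homotopy groups.

Take $M=\mathrm{fib}(\alpha_{n-1})$. Then $M^t/p$ is periodic. It is also bounded above, by Step 4. So it vanishes, and $M^t=0$ by $p$-completeness.

Taking homotopy fixed points for the circle gives the statement about $\mathrm{TP}$. This proves Theorem A. ∎

## 6. Proof of Theorem B

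Condition (1) says that $F\subset F_\infty$ and $m\ge n(F)$. So (1) implies (2), by Theorem A and Lemma 2.1. Clearly (2) implies (3).

Assume (3). The composite
$$A^{\rm triv}\to\mathrm{sh}^m(A^{\rm triv})\simeq T(\mathcal O_F)\to T(\mathcal O_C)$$
is adjoint to an $\mathbb E_1$-map $A\to\mathrm{TC}(\mathcal O_C)^\wedge_p$. By (Q6), this gives an $\mathbb E_1$-map $A\to ku$. Apply $\pi_0\,\mathrm{sh}^m$ and Lemma 3.1. We get a ring homomorphism $\mathcal O_F\to O_m$, which is automatically $\mathbb Z_p$-linear. Hence $F$ embeds in $\mathbb Q_p(\zeta_{p^m})$.

If $p^m=2$, this forces $F=\mathbb Q_2$. The next proposition excludes that case.

**Proposition 6.1.** *Let $p=2$. There is no connective $\mathbb E_1$-ring $A$ such that $\mathrm{sh}(A^{\rm triv})\simeq T(\mathbb Z)$ as $\mathbb E_1$-rings with circle action.*

*Proof.* Write $H_*Y=\pi_*(\mathbb F_2\otimes Y)$. Let the Steenrod squares act through the factor $\mathbb F_2$. They lower degree, and they satisfy the Adem relations and the Cartan formula. They commute with the degree one derivation $\sigma$ given by the circle action.

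The ring $H_*\mathbb Z$ is polynomial on a class $a$ of degree 2, a class $c$ of degree 3, and classes of degree at least 7. We have
$$\mathrm{Sq}^1a=0,\qquad \mathrm{Sq}^2a=1,\qquad\mathrm{Sq}^1c=a,\qquad\mathrm{Sq}^2c=0.$$
By Bökstedt's calculation (see [AR, §5]),
$$H_*T(\mathbb Z)=H_*\mathbb Z\otimes\Lambda(\lambda)\otimes\mathbb F_2[\nu],\qquad\lambda=\sigma a,\quad\nu=\sigma c .$$
Thus $\mathrm{Sq}^1\nu=\lambda$, $\mathrm{Sq}^4\nu=0$, and $\mathrm{Sq}^i\lambda=0$ for $i>0$. In degrees at most 5, the kernel of $\sigma$ is spanned by
$$1,\quad\lambda,\quad a^2,\quad\nu,\quad a\lambda,\tag{6.1}$$
which have degrees $0,3,4,4,5$.

Suppose that $A$ exists. The map $\mathbb F_2\otimes A^t\to(\mathbb F_2\otimes A)^t$ induces a ring homomorphism
$$\rho:H_*T(\mathbb Z)\to H_*(A)((x)),\qquad|x|=-1.$$
It commutes with the squares, which act on the target by
$$\mathrm{Sq}^k(hx^r)=\sum_s\binom rs(\mathrm{Sq}^{k-s}h)\,x^{r+s}.$$
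The composite of $\rho$ with $\phi_*:H_*A\to H_*T(\mathbb Z)$ is the inclusion of the constant series. So we may regard $H_*A$ as a subring of $H_*T(\mathbb Z)$, and then $\rho(h)=h$ is constant for $h\in H_*A$.

The circle acts trivially on $A$, so $H_*A\subseteq\ker\sigma$. By (6.1), $H_1A=H_2A=0$. Write
$$\rho(a)=\sum_{i\ge0}a_ix^{i-2},\qquad\rho(c)=\sum_{i\ge0}c_ix^{i-3},\qquad a_i,c_i\in H_iA.$$

The coefficient of $x^0$ in $\mathrm{Sq}^2\rho(a)=1$ gives $a_0=1$. The coefficient of $x^2$ in $\mathrm{Sq}^4\rho(a)=0$ gives
$$a_0+\mathrm{Sq}^3a_3+\mathrm{Sq}^4a_4=0.$$
Since $a_3$ is a multiple of $\lambda$, we get $\mathrm{Sq}^4a_4=1$. Therefore $a_4$ is $a^2$ or $a^2+\nu$. The series $\rho(a^2)=x^{-4}+\cdots$ is not constant, so $a^2\notin H_*A$. Hence
$$a_4=a^2+\nu,\qquad\mathrm{Sq}^1a_4=\lambda\in H_3A.$$
It follows that $\rho(a\lambda)=\lambda x^{-2}+\cdots$ is not constant. So $a\lambda\notin H_*A$, and (6.1) gives $H_5A=0$.

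We compare three more coefficients.

- The coefficient of $x^4$ in $\mathrm{Sq}^2\rho(a)=1$ gives $\mathrm{Sq}^2a_6=a_4$.
- The coefficient of $x^3$ in $\mathrm{Sq}^2\rho(c)=0$ gives $\mathrm{Sq}^2c_6=0$.
- The coefficient of $x^4$ in $\mathrm{Sq}^1\rho(c)=\rho(a)$ gives $\mathrm{Sq}^1c_7=a_6+c_6$.

Together these give $\mathrm{Sq}^1\mathrm{Sq}^2\mathrm{Sq}^1c_7=\lambda\ne0$. But $\mathrm{Sq}^1\mathrm{Sq}^2\mathrm{Sq}^1=\mathrm{Sq}^2\mathrm{Sq}^2$, and $\mathrm{Sq}^2c_7\in H_5A=0$. This is a contradiction. ∎

## 7. Proof of Theorem C

Here $p=2$ and $F=\mathbb Q_2$. So we are in Case II, with $n=2$ and $g=5$. Write $T=T(\mathbb Z)$.

**A derivation on $j$.** The cofiber of $\mathbb S_2\to j$ is 1-connective, with $\pi_1=\pi_1j/\eta=\mathbb Z/2$. So $D=\tau_{\le1}(\mathbb F_2\otimes j)$ is the trivial square-zero extension $\mathbb F_2\oplus\Sigma\mathbb F_2$. The map $j\to D$ is an $\mathbb E_\infty$-derivation $\partial:j\to\Sigma\mathbb F_2$.

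The composite $\Sigma^{-1}V_0\to j\to\Sigma\mathbb F_2$ is nonzero on $\pi_1$, so it is the bottom Postnikov truncation. The fiber of $\partial$ is therefore the fiber of a lift $ko\to\tau_{\ge4}ko$ of $\psi^5-1$. This is $j^{\rm cl}$, and we give it the $\mathbb E_\infty$-structure of $j\times_D\mathbb F_2$.

**The fiber of $\alpha^t$.** By Theorem A, we may identify $\alpha^t:j^t\to T^t$ with $\phi^t:j^t\to X_1^t$. By Lemma 3.3(3), $\pi_*X_1^t$ injects into $\pi_*(r_1^t)^{h\psi}$. It consists of $\mathbb Z_2$ in degree zero and the groups
$$\pi_{2k-1}X_1^t=4\mathbb Z_2(\zeta_4u)^k\big/(5^k-1)\mathbb Z_2(\zeta_4u)^k,\qquad k\in\mathbb Z.$$
These vanish for odd $k$.

Now compute $\pi_*j^t$ from $j^t=\mathrm{fib}(ko^t\to V_0^t)$ and Lemma 3.3(2). In degree $4k-1$ it is $4\mathbb Z_2u^{2k}/(5^{2k}-1)\mathbb Z_2u^{2k}$. By comparison inside $\pi_*(r_1^t)^{h\psi}$, this group maps isomorphically to $\pi_{4k-1}X_1^t$. The rest of $\pi_*j^t$ consists of $\mathbb Z_2\cdot1$ and one $\mathbb Z/2$ in each degree $4k$ and $4k+1$. These copies of $\mathbb Z/2$ come from $\pi_{4k+1}V_0^t$ and $\pi_{4k+2}V_0^t$.

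So $\alpha^t$ is onto on homotopy groups. The homotopy groups of its fiber $I$ are exactly these copies of $\mathbb Z/2$. Put $M=(\Sigma\mathbb F_2)^t$. By Lemma 3.3(2),
$$I\to j^t\xrightarrow{\ \partial^t\ }M\quad\text{is an isomorphism on }\pi_{4k}\text{ and }\pi_{4k+1}\text{ for all }k.\tag{7.1}$$

**Proof of (1).** By (7.1), the map $\partial^t$ is onto on $\pi_0$. So
$$\mathrm{sh}(j^{\rm cl})\to\mathrm{sh}(j)\to\mathrm{sh}(\Sigma\mathbb F_2)$$
is a cofiber sequence. By Lemma 3.3(1), its first map becomes an equivalence after applying $\mathrm{sh}$ once more. Now apply Theorem A.

**Proof of (2).** Since $D^t\simeq\mathbb F_2^t\otimes_{\mathbb F_2}D$, the map $\partial^t:j^t\to M$ is an $S^1$-equivariant $\mathbb E_\infty$-derivation. The $j^t$-module structure on $M$ is restricted from $ko^t$.

The map $\pi_*ko^t\to\pi_*\mathbb F_2^t$ sends $u^2$ to $x^{-4}$. So, forgetting the circle action, the classes $1,x^{-1},x^{-2},x^{-3}$ give an equivalence of $ko^t$-modules
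$$\bigoplus_{i=0}^3\Sigma^i ko^t/2\simeq\mathbb F_2^t .$$
Let $f:M\to N=\Sigma ko^t/2$ be the projection onto the summand $i=0$.

By adjunction, $f$ gives an equivariant $ko^t$-linear map from $M$ to the coinduced module $N'=N^{S^1}$. As a spectrum, $N'\simeq N\oplus\Sigma^{-1}N$. On homotopy groups the map is $w\mapsto(fw,f\sigma w)$.

In $\pi_*\mathbb F_2^t$ we have $\sigma x=1$, because $x$ transgresses to the generator in the fibration $BC_2\to BS^1\to BS^1$. By the Leibniz rule, $\sigma:\pi_{4k}M\to\pi_{4k+1}M$ is bijective. Hence $M\to N'$ is bijective on $\pi_{4k}$ and $\pi_{4k+1}$. The other homotopy groups of $N'$ vanish. By (7.1), the composite $I\to j^t\to N'$ is an equivalence.

The map $j^t\to N'$ is a derivation followed by a linear map, so it is an equivariant $\mathbb E_\infty$-derivation. Form
$$B=j^t\times_{j^t\oplus N'}j^t,$$
using this derivation and the zero derivation. This is an $\mathbb E_\infty$-ring with circle action, and its underlying spectrum is $\mathrm{fib}(j^t\to N')$. Since $I\to N'$ is an equivalence, so is the composite $B\to j^t\to T^t$. This gives the section.

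Taking homotopy fixed points for the circle gives
$$j^{tS^1}\simeq\mathrm{TP}(\mathbb Z)^\wedge_2\oplus N.$$
The spectrum $N$ is a retract of an $\mathbb F_2$-module, and its homotopy groups are $\mathbb F_2$ in degrees $4k+1$ and zero otherwise. So $N\simeq\prod_k\Sigma^{4k+1}\mathbb F_2$.

**Proof of (3).** Take the composite $\mathbb Z\to T\to T^t\to j^t\to ko^t$, in which the third map is the section. ∎

## 8. Proof of Corollary D

By Galois theory, $FE=F_0E$ for a subfield $F_0\subseteq\mathbb Q_p(\zeta_{p^m})$. The group $G=\mathrm{Gal}(FE/F)$ acts on $F_0$, and it acts faithfully on $E$.

Let $\mathbb S_E$ be the finite étale $\mathbb S_p$-algebra with $\pi_0\mathbb S_E=\mathcal O_E$. Then $T(\mathbb S_E)\simeq\mathbb S_E$ has trivial circle action. Its Frobenius is the trivial one composed with the Witt vector Frobenius automorphism. By the normal basis theorem, $\mathbb S_E$ is a finite sum of copies of $\mathbb S_p[G]$ as a spectrum with $G$-action.

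For a connective $p$-complete cyclotomic $\mathbb E_\infty$-ring $X$ with $G$-action, put
$$\Theta(X)=\big(X\otimes_{\mathbb S_p}T(\mathbb S_E)\big)^{hG}.$$
As a spectrum with circle action, $\Theta(X)$ is naturally a finite sum of copies of $X$. Since $\mathbb S_E$ is finite free and its Frobenius is an automorphism, the natural map $\Theta(\mathrm{sh}X)\to\mathrm{sh}\,\Theta(X)$ is an equivalence.

Put $Y=\Theta(j_{F_0}^{\rm triv})$. It is connective and has trivial circle action. By the equivariance in Theorem A, together with Lemma 2.1,
$$\mathrm{sh}^mY\simeq\Theta(T(\mathcal O_{F_0}))\simeq T(\mathcal O_{FE})^{hG}\simeq T(\mathcal O_F).$$
The last equivalence is étale descent along the $G$-Galois extension $\mathcal O_F\to\mathcal O_{FE}$. ∎
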